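\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\title{A short proof of Godbersen's inequality and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A39}

\begin{document}

\begin{abstract}
We give an elementary proof that $V(K[k],-K[n-k])\leq\binom nk\vol_n(K)$ for every convex body $K\subset\RR^n$ and that, for $0<k<n$, the full-dimensional extremizers are exactly the simplices. The inequality and its equality cases among polytopes are due to Kotrbat\'y and Mouamine. The two known treatments of equality for general bodies rest on the Alexandrov--Fenchel inequality. We show instead, by polarization and monotonicity alone, that an extremizer satisfies the B\'ezout inequality for $n$ bodies, and we test this inequality on one inscribed simplex. We also shorten the deduction of the $L_p$-Rogers--Shephard inequality and its equality cases.
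\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Rogers and Shephard \cite{RS} proved that every convex body $K\subset\RR^n$ satisfies
\begin{align}
\label{eq:RS}
\vol_n(K-K)\leq\binom{2n}{n}\vol_n(K).
\end{align}
The left-hand side is the value at $a=b=1$ of the polynomial
\begin{align}
\label{eq:expansion}
\vol_n(aK-bK)=\sum_{k=0}^n\binom nk a^kb^{n-k}\,V(K[k],-K[n-k]),\qquad a,b\geq0,
\end{align}
in which $V$ is the mixed volume and $[k]$ indicates an entry repeated $k$ times. Godbersen \cite{Godbersen} and Makai Jr.\ \cite{Makai} conjectured that, for fixed $\vol_n(K)$, simplices maximize each coefficient separately. Until recently this was known for $k\in\{0,1,n-1,n\}$, for special classes such as locally anti-blocking bodies \cite{ASS,Sadovsky}, up to a factor of order $\sqrt n$ \cite{AEFO}, and on average over $k$ \cite{AP}.

Kotrbat\'y and Mouamine \cite{KM} derived the conjectured inequality from the inclusion of the diagonal copy of $K$ in $K\times K$. Most of their proof is devoted to equality, which they characterized for polytopes. They describe the supports of certain mixed area measures in $\RR^{2n}$, deform a pair of normal vectors within the normal fan, and finish with a theorem of Develin \cite{Develin} on disjoint faces.

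The equality cases among all convex bodies have since been found in two ways, both starting from a condition for equality in the Alexandrov--Fenchel inequality. Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW} combine it with a local projection formula for mixed area measures and an extension of Develin's theorem to arbitrary bodies. Friedland, Putterman, and Szusterman \cite{FPS} combine it with the second-order Godbersen inequality, proved in $\RR^{3n}$, to reduce the problem to $k=1$. They then invoke the characterization of simplices by the Minkowski measure of symmetry.

\subsection{Our results}

We give a simpler proof of the following statement, which consists of \cite[Theorem 1.1]{KM} and its extension in \cite{FKMW,FPS}.

\begin{theorem}
\label{thm:A}
Let $K\subset\RR^n$ be a convex body and let $0\leq k\leq n$. Then
\begin{align}
\label{eq:G}
V(K[k],-K[n-k])\leq\binom nk\vol_n(K).
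\end{align}
For $0<k<n$, the bodies with non-empty interior that attain equality are precisely the simplices.
\end{theorem}

In Section \ref{s:inequality} we run the argument of \cite{KM} with $n$ unrelated bodies on the diagonal in place of $n$ copies of $K$. Our main observation, made in Section \ref{s:equality}, is that the resulting inequality also governs the extremizers. If $K$ is one of them and has volume $1$, a short induction gives
\begin{align}
\label{eq:Bezout}
V(M_1,\dots,M_m,K[n-m])\leq\prod_{i=1}^m V(M_i,K[n-1])
\end{align}
for all $m\leq n$ and all convex bodies $M_1,\dots,M_m$. We apply the case $m=n$ to the convex hull $L$ of at most $n+1$ boundary points of $K$ and to the inner parallel bodies of $K$ relative to $L$. This shows that $K$ is cut out by the supporting hyperplanes at those points.

The proof uses neither the Alexandrov--Fenchel nor the Brunn--Minkowski inequality. It needs no mixed area measures, face lattices, or higher-order inequalities, and it does not assume the case $k=1$. Beyond the basic properties of convex bodies and mixed volumes, it relies on three classical lemmas, each proved in a few lines in Section \ref{s:prelim}.

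Inequality \eqref{eq:Bezout} is the B\'ezout inequality of Soprunov and Zvavitch \cite{SZ}, who conjectured that it characterizes simplices. For $m=2$ this was confirmed for polytopes by Saroglou, Soprunov, and Zvavitch \cite{SSZ1}, see also \cite{SSZ2}, and for all bodies by Langharst and Wang \cite{LW}. We do not use these theorems, since the case $m=n$ can be handled directly. However, one of the proofs in \cite{LW} uses inner parallel bodies, and that paper also characterizes simplices by relative inradii. Lemma \ref{lem:simplex} is an argument of this kind, and we claim no priority for its idea. What appears to be new is the passage from equality in \eqref{eq:G} to \eqref{eq:Bezout}. An unpublished two-body Godbersen inequality of Fry\v s is mentioned in \cite{FPS}; we have not seen it, and it may overlap with Proposition \ref{pro:polarized}.

In Section \ref{s:Lp} we reprove the second result of Kotrbat\'y and Mouamine \cite[Theorem 1.2]{KM}, which concerns the $L_p$-sum recalled in \S\ref{ss:Lp}. Binomial coefficients with real entries are defined by the Gamma function.

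\begin{theorem}
\label{thm:B}
Let $1<p\leq\infty$ and $\frac1p+\frac1q=1$. Every convex body $K\subset\RR^n$ containing the origin satisfies
\begin{align}
\label{eq:Lp}
\vol_n\big(K+_p(-K)\big)\leq\sum_{k=0}^n\binom nk^2\binom{n/q}{k/q}^{-1}\vol_n(K).
\end{align}
The bodies with non-empty interior that attain equality are precisely the simplices having the origin as a vertex.
\end{theorem}

\section{Preliminaries}
\label{s:prelim}

We take $n\geq2$ and write $\calK(\RR^n)$ for the class of convex bodies, that is, of non-empty compact convex subsets of $\RR^n$. The support function of $K$ is denoted by $h_K$. The standard facts quoted below can be found in \cite[\S\S2.2, 4.2, 5.1]{Schneider}.

\subsection{Mixed volume}

The mixed volume is symmetric, Minkowski multilinear, non-negative, continuous, and monotone under inclusion, and $V(K[n])=\vol_n(K)$. It is unchanged when an entry is translated, or when one linear map of determinant $\pm1$ is applied to all entries. If $\interior K\neq\emptyset$, then
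\begin{align}
\label{eq:integral}
V(L,K[n-1])=\frac1n\int_{S^{n-1}}h_L\,dS_K,
\end{align}
where $S_K(\omega)$ is the area of the set of boundary points of $K$ with an outer unit normal in $\omega$.

For $x,y\in\RR^n$ put $\iota_1x=(x,0)$, $\iota_2y=(0,y)$, $\Delta x=(x,x)$, and $\pi(x,y)=y$. The next lemma is a case of the projection formula \cite[Theorem 5.3.1]{Schneider}.

\begin{lemma}
\label{lem:projection}
If $A_1,\dots,A_n\in\calK(\RR^n)$ and $C_1,\dots,C_n\in\calK(\RR^{2n})$, then
$$
\binom{2n}{n}V(\iota_1A_1,\dots,\iota_1A_n,C_1,\dots,C_n)=V(A_1,\dots,A_n)\,V(\pi C_1,\dots,\pi C_n).
$$
\end{lemma}

\begin{proof}
Both sides are symmetric and multilinear in the $A_i$, and also in the $C_i$. By polarization we may assume that all $A_i=A$ and all $C_i=C$. With $C_y=\{x\mid(x,y)\in C\}$, Fubini's theorem gives
$$
t^{-n}\vol_{2n}(t\iota_1A+C)=\int_{\pi C}\vol_n(A+t^{-1}C_y)\,dy\longrightarrow\vol_n(A)\vol_n(\pi C)
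$$
as $t\to\infty$. The limit is therefore the coefficient of $t^n$ in the polynomial $\vol_{2n}(t\iota_1A+C)$, which is $\binom{2n}{n}V(\iota_1A[n],C[n])$.
\end{proof}

In particular, a mixed volume in $\RR^{2n}$ vanishes if more than $n$ of its entries lie in $\iota_1\RR^n$. By symmetry, the same is true of $\iota_2\RR^n$.

\subsection{Inner parallel bodies}

For $A,L\in\calK(\RR^n)$, the set
$$
A\ominus L:=\{y\in\RR^n\mid y+L\subset A\}
$$
is compact and convex, possibly empty. Its volume obeys the following classical estimate, cf.\ \cite[\S7.5]{Schneider}.

\begin{lemma}
\label{lem:inner}
If $A,L\in\calK(\RR^n)$, then $\vol_n(A)-\vol_n(A\ominus L)\leq nV(L,A[n-1])$.
\end{lemma}

\begin{proof}
Translate $L$ so that $0\in L$, and suppose first that $A$ is an $n$-dimensional polytope. For each facet $F$, with outer unit normal $u_F$, fix $x_F\in L$ with $\ip{x_F}{u_F}=h_L(u_F)$. Given $y\in A\setminus(A\ominus L)$, take the largest $s\in[0,1)$ with $y+sL\subset A$. Then $y+sL$ touches some facet $F$, and so $y+sx_F\in F$. Thus $A\setminus(A\ominus L)$ is covered by the prisms $F-[0,x_F]$, whose volumes add up to
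$$
\sum_Fh_L(u_F)\vol_{n-1}(F)=nV(L,A[n-1]).
$$
For general $A$, take $n$-dimensional polytopes $A_j$ decreasing to $A$. Then $A_j\ominus L$ decreases to $A\ominus L$, and the inequality passes to the limit.
\end{proof}

\subsection{Regular boundary points}

Let $K\in\calK(\RR^n)$ have non-empty interior. A point of $\partial K$ is regular if $K$ has only one outer unit normal there. Such points are dense in $\partial K$, since convex functions are differentiable almost everywhere. Let $U_K$ be the set of outer unit normals at regular points. For a polytope, $U_K$ consists of the facet normals and the next lemma is immediate.

\begin{lemma}
\label{lem:regular}
Let $K\in\calK(\RR^n)$ have non-empty interior.
\begin{enumerate}
\item[(a)] $K=\{y\in\RR^n\mid\ip yu\leq h_K(u)\text{ for all }u\in U_K\}$.
\item[(b)] If a convex body $L\subset K$ satisfies $V(L,K[n-1])=\vol_n(K)$, then $h_L=h_K$ on $U_K$.
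\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y\notin K$, the interior of $\conv(K\cup\{y\})$ meets $\partial K$ and hence contains a regular point. The half-space supporting $K$ at this point cannot contain $y$.

(b) By \eqref{eq:integral}, the open set $\omega=\{u\in S^{n-1}\mid h_L(u)<h_K(u)\}$ has $S_K(\omega)=0$. Suppose it contained the normal at a regular point $x$. As limits of outer normals are outer normals, it would contain the normals at all boundary points near $x$, and then $S_K(\omega)>0$.
\end{proof}

\subsection{$L_p$-Minkowski sum}
\label{ss:Lp}

Let $K,L\in\calK(\RR^n)$ contain the origin. For $1<p<\infty$, the body $K+_pL$ has support function $(h_K^p+h_L^p)^{1/p}$, and $K+_\infty L=\conv(K\cup L)$. If $\frac1p+\frac1q=1$, then
\begin{align}
\label{eq:union}
K+_pL=\bigcup_{0\leq t\leq1}\big((1-t)^{1/q}K+t^{1/q}L\big).
\end{align}
This is \cite[Lemma 2]{LYZ} for finite $p$ and is clear for $p=\infty$. It is needed only in Section \ref{s:Lp}.

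\section{Proof of Godbersen's inequality}
\label{s:inequality}

When all $M_i$ equal $K$, the following argument is that of \cite[Section 3]{KM}.

\begin{proposition}
\label{pro:polarized}
Let $K,M_1,\dots,M_n\in\calK(\RR^n)$ and $0\leq k\leq n$. For $I\subset\{1,\dots,n\}$, with complement $I^c$, set $v(I):=V\big((M_i)_{i\in I},K[n-|I|]\big)$. Then
\begin{align}
\label{eq:polarized}
V(M_1,\dots,M_n)\,V(K[k],-K[n-k])\leq\sum_{|I|=k}v(I)\,v(I^c).
\end{align}
\end{proposition}

\begin{proof}
Consider
$$
W:=\binom{2n}{n}V(\Delta M_1,\dots,\Delta M_n,\iota_2K[k],\iota_1K[n-k]).
$$
The shear $(x,y)\mapsto(x,y-x)$ has determinant $1$. It takes $\Delta M_i$ to $\iota_1M_i$, and it takes $\iota_2K$ and $\iota_1K$ to bodies whose images under $\pi$ are $K$ and $-K$. By Lemma \ref{lem:projection}, $W$ is the left-hand side of \eqref{eq:polarized}.

Now replace each $\Delta M_i$ in $W$ by the larger body $\iota_1M_i+\iota_2M_i$ and expand. Index the terms by the set $I$ of those $i$ for which $\iota_1M_i$ is selected. Such a term has $|I|+n-k$ entries in $\iota_1\RR^n$ and the others in $\iota_2\RR^n$. By Lemma \ref{lem:projection}, it equals $v(I)v(I^c)$ if $|I|=k$ and vanishes otherwise.
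\end{proof}

If $\vol_n(K)>0$, the choice $M_1=\dots=M_n=K$ gives \eqref{eq:G}. If $\vol_n(K)=0$, then $aK-bK$ lies in a hyperplane, so both sides of \eqref{eq:G} vanish by \eqref{eq:expansion}.

\section{Equality cases of Godbersen's inequality}
\label{s:equality}

In the two lemmas of this section, $K\in\calK(\RR^n)$ has volume $1$, and we abbreviate
$$
\phi(M):=V(M,K[n-1]).
$$

\begin{lemma}
\label{lem:Bezout}
If $K$ attains equality in \eqref{eq:G} for some $0<k<n$, then \eqref{eq:Bezout} holds for all $1\leq m\leq n$ and all $M_1,\dots,M_m\in\calK(\RR^n)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being an identity. Let $m\geq2$, write
$$
X:=V(M_1,\dots,M_m,K[n-m]),\qquad Y:=\phi(M_1)\cdots\phi(M_m),
$$
and apply Proposition \ref{pro:polarized} with $M_i=K$ for $i>m$. If $\{1,\dots,m\}$ is contained in $I$ or in $I^c$, then $v(I)v(I^c)=X\vol_n(K)=X$. Otherwise the induction hypothesis applies to both factors, and $v(I)v(I^c)\leq Y$. The number $N$ of sets $I$ of the second kind is positive, because some $k$-element set contains $1$ but not $2$. Hence \eqref{eq:polarized} yields
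$$
\binom nkX\leq\left(\binom nk-N\right)X+NY,
$$
that is, $X\leq Y$.
\end{proof}

\begin{lemma}
\label{lem:simplex}
If $V(L,A[n-1])\leq\phi(L)\phi(A)^{n-1}$ for all $L,A\in\calK(\RR^n)$, then $K$ is a simplex.
\end{lemma}

\begin{proof}
No $w\neq0$ satisfies $\ip wu\leq0$ for all $u\in U_K$, since Lemma \ref{lem:regular}(a) would then give $K+w\subset K$. By separation, $0\in\conv U_K$. Carath\'eodory's theorem thus provides regular points $x_0,\dots,x_r$, with $r\leq n$, whose normals $u_0,\dots,u_r$ satisfy
\begin{align}
\label{eq:dependence}
\lambda_0u_0+\dots+\lambda_ru_r=0\qquad\text{for some }\lambda_0,\dots,\lambda_r>0.
\end{align}
Put $L:=\conv\{x_0,\dots,x_r\}\subset K$ and $c:=\phi(L)\in[0,1]$. We claim that $c=1$.

For $0\leq t\leq1$ let $K_t:=K\ominus tL$. This set contains $(1-t)K$, so it is a convex body, and $K_0=K$. If $y\in K_1$, then $y+x_i\in K$, and so $\ip y{u_i}\leq0$ for all $i$. By \eqref{eq:dependence}, $y$ is then orthogonal to $u_0$. Hence $\vol_n(K_1)=0$.

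The inclusion $K_t+tL\subset K$ gives $\phi(K_t)\leq1-ct$. For $0\leq s\leq1-t$ we have $K_{t+s}=K_t\ominus sL$, so Lemma \ref{lem:inner} and the hypothesis imply
$$
\vol_n(K_t)-\vol_n(K_{t+s})\leq ns\,V(L,K_t[n-1])\leq ns\,c(1-ct)^{n-1}.
$$
Summing over a partition of $[0,1]$ and letting its mesh tend to zero, we obtain
$$
1=\vol_n(K_0)-\vol_n(K_1)\leq\int_0^1nc(1-ct)^{n-1}\,dt=1-(1-c)^n.
$$
This proves the claim.

By Lemma \ref{lem:regular}(b), each $u\in U_K$ now satisfies $h_K(u)=h_L(u)=\ip{x_i}{u}$ for some $i$. Thus $u$ is an outer normal at the regular point $x_i$, which means that $u=u_i$. By Lemma \ref{lem:regular}(a), $K$ is an $n$-dimensional polytope with at most $n+1$ facets, hence a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The inequality was obtained in Section \ref{s:inequality}. Suppose that equality holds, with $0<k<n$ and $\interior K\neq\emptyset$. After scaling, $\vol_n(K)=1$. Lemma \ref{lem:Bezout} with $m=n$ supplies the hypothesis of Lemma \ref{lem:simplex}, so $K$ is a simplex.

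For the converse we recall the classical computation. By affine invariance it suffices to treat $T=\conv\{0,e_1,\dots,e_n\}$. Write $z_i^\pm=\max\{\pm z_i,0\}$. Then $z=z^+-z^-$, and any representation $z=x-y$ with non-negative coordinates has $x_i\geq z_i^+$ and $y_i\geq z_i^-$. Therefore
\begin{align}
\label{eq:T}
aT-bT=\Big\{z\in\RR^n\;\Big|\;\sum_iz_i^+\leq a,\ \sum_iz_i^-\leq b\Big\},\qquad a,b\geq0.
\end{align}
Each of the $\binom nk$ orthants with exactly $k$ positive coordinates meets this set in a product of two simplices, of volume
$$
\frac{a^kb^{n-k}}{k!\,(n-k)!}=\binom nka^kb^{n-k}\vol_n(T).
$$
Comparison with \eqref{eq:expansion} gives $V(T[k],-T[n-k])=\binom nk\vol_n(T)$.
\end{proof}

\section{$L_p$-Rogers--Shephard inequality}
\label{s:Lp}

As in \cite[Section 5]{KM}, we compare the volume of the union \eqref{eq:union} with an average of the volumes of its members. We average with exponential weights, a device familiar from functional Rogers--Shephard inequalities, cf.\ \cite{Colesanti}. The concavity lemma used in \cite{KM} is then unnecessary.

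\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $D:=K+_p(-K)$. If $\interior K=\emptyset$, then $K$ and $D$ lie in a proper linear subspace and both sides of \eqref{eq:Lp} vanish. Otherwise $D$ is the unit ball of a norm $\|\cdot\|$. Let $\mu$ be the measure on $[0,\infty)^2$ with density $e^{-a-b}$, and for $z\in\RR^n$ put
$$
Q_z:=\big\{(a,b)\in[0,\infty)^2\mid z\in a^{1/q}K-b^{1/q}K\big\}.
$$
Since $0\in K$, the set $Q_z$ contains, with each of its points $(a,b)$, the quadrant $[a,\infty)\times[b,\infty)$, which has measure $e^{-a-b}$. By \eqref{eq:union}, the minimum of $a+b$ on $Q_z$ is $\|z\|^q$. Hence
\begin{align}
\label{eq:quadrant}
e^{-\|z\|^q}\leq\mu(Q_z).
\end{align}
Equality holds exactly when $Q_z$ is a single quadrant, because any point of $Q_z$ outside the quadrant of a minimizer contributes a further set of positive measure.

The integral of the left-hand side over $\RR^n$ is
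$$
\int_0^\infty e^{-s}\vol_n(s^{1/q}D)\,ds=\Gamma\big(1+\tfrac nq\big)\vol_n(D).
$$
By Fubini's theorem and \eqref{eq:expansion}, that of the right-hand side is
$$
\sum_{k=0}^n\binom nk\Gamma\big(1+\tfrac kq\big)\Gamma\big(1+\tfrac{n-k}q\big)V(K[k],-K[n-k]).
$$
Theorem \ref{thm:A} now gives \eqref{eq:Lp}, with equality if and only if $K$ is a simplex and $Q_z$ is a quadrant for almost every $z$.

Let $K$ be a simplex. If the origin is a vertex, then $K$ is a linear image of $T$, and every $Q_z$ is a quadrant by \eqref{eq:T}. If not, choose $w\neq0$ with $\pm w\in K$. Each $z\in(K+w)\setminus K$ lies in $2K$ and in $K-K$. Thus $Q_z$ contains $(2^q,0)$ and $(1,1)$ but not $(1,0)$, and it is not a quadrant. As $(K+w)\setminus K$ has positive volume, \eqref{eq:Lp} is strict.
\end{proof}

\end{document}
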